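\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\D}{\mathcal D}
\newcommand{\Hk}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\TS}{\mathcal T}
\newcommand{\TSF}{\mathcal F}
\newcommand{\lam}[1]{\lambda #1.\,}
\newcommand{\cond}{\mathsf{if}}
\newcommand{\all}{\mathsf{all}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\tg}{\mathsf{tag}}
\newcommand{\bind}[1]{\mathsf F #1.\,}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title[Fragments of Simple Type Theory]{Standard Completeness and
Decidability\\ for Fragments of Simple Type Theory}
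\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the fragments of simple type theory obtained by fixing the
types at which equality and quantification may be used. Lambda
abstraction and higher-order variables remain unrestricted. Brown and
Smolka proved cut-free completeness for standard models when only base
types are allowed. We determine exactly which fragments are decidable,
on which fragments their tableau calculus for simple type theory is
complete for standard models, and which fragments have a complete proof
system for standard models at all. The main step is a proof that the
quantifier-free fragment has the finite model property and hence is
decidable.
\end{abstract}

\maketitle

\section{Introduction}

There are two classical semantics for Church's type
theory~\cite{Church40}. In a standard model a function type denotes the
set of all functions, while in a Henkin model~\cite{Henkin50} it may
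denote a smaller set. Complete proof systems exist for the second
semantics but not for the first. One may therefore ask on which
fragments a proof system is complete for standard models, and on which
fragments the existence of a standard model can be decided.

Building on work of Brown~\cite{Brown07}, Brown and Smolka~\cite{BS10}
gave a cut-free tableau calculus $\TS$ for simple type theory with
primitive equality (STT) and proved it complete for Henkin models. They
also identified a fragment, called EFO, in which equality and
quantification occur only at base types. For EFO they obtained a
cut-free calculus $\TSF$ that is complete for standard models, together
with compactness and countable models~\cite{BSEFO,BS10}.
Backes~\cite{Backes10} extended these calculi with conditionals,
descriptions and choice, and also addressed standard completeness.
Backes and Brown~\cite{BB11} proved Henkin completeness for a cut-free
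calculus with choice at all types.

The decidability results in this line of work restrict either the use
of abstraction or the use of logic. Validity of equations between pure
lambda terms is decidable by Friedman's completeness
theorem~\cite{Friedman75}, and invalid equations have finite
countermodels~\cite{Statman82}. Brown and Smolka decide the basic
fragment, which has neither quantifiers nor
abstractions~\cite{BSBasic}. They show that $\TSF$ terminates on
lambda-free formulas, on pure disequations, and on
Bernays-Sch\"onfinkel-Ramsey formulas~\cite{BS10}. None of these results
covers quantifier-free formulas that have connectives and equations
below abstractions. To our knowledge the decidability of this fragment
has been open.

In this paper we classify all fragments of STT that are given by a set
of equality and quantifier constants (Theorem~\ref{thm:main}). We extend
standard completeness from EFO to the largest such fragment on which it
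holds for $\TS$. This fragment admits, for instance, equations between
first-order functions and relations in any position. With two equations
per sort added, $\TS$ becomes complete for a still larger fragment, and
beyond that fragment no complete proof system exists. These parts of the
classification use classical tools: Friedman's partial
surjections~\cite{Friedman75}, Henkin's definability of propositional
types~\cite{Henkin63}, and nonstandard frames in the style of
Andrews~\cite{Andrews72}.

Most of the paper is concerned with the remaining part. We prove that
every satisfiable quantifier-free formula has a finite standard model
(Theorem~\ref{thm:fmp}). It follows that a fragment is decidable exactly
if it gives no way to quantify over a type that involves individuals.
Termination of $\TSF$ cannot yield this result
(Example~\ref{exa:nonterm}). Instead we replace higher-order
applications by first-order ones, in the spirit of Ackermann's
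elimination of function symbols~\cite{Ackermann54}. For this we adapt
the model theory of generic structures, due to
Winkler~\cite{Winkler75}, Je\v{r}\'abek~\cite{Jerabek20}, and Kruckman
and Ramsey~\cite{KR18}. A counting argument then produces the finite
model.

\section{Basic Definitions}

We follow the notation of~\cite{BS10}. The \emph{base types} ($\beta$)
are the type $o$ of truth values and countably many \emph{sorts}
($\alpha$). The type of functions from $\sigma$ to $\tau$ is written
$\sigma\tau$. Every type has the form $\sigma_1\dots\sigma_n\beta$ with
$n\ge0$. We call the $\sigma_i$ its \emph{argument types} and $\beta$
its \emph{target}. \emph{Terms} are built by application and abstraction
from variables and the \emph{logical constants} $\neg$, $\to$,
$=_\sigma$ and $\forall_\sigma$. \emph{Formulas} are terms of type $o$.
We write $\top$ for $x\to x$, where $x:o$ is a fixed variable, and
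define the other connectives from $\neg$ and $\to$.

A \emph{frame} $\D$ provides a nonempty set for every type, with
$\D o=\{0,1\}$ and $\D(\sigma\tau)\subseteq(\D\sigma\to\D\tau)$. It is
\emph{standard} if all these inclusions are equalities. An
\emph{interpretation} $\I$ into a frame gives values to the variables
and the usual meanings to the logical constants, in such a way that
every term $s$ has a value $\hat\I s$ in the frame. Changing the value
of a variable gives an interpretation again. A \emph{Henkin model} of a
set of formulas is an interpretation under which they all have value
$1$. It is a \emph{standard model} if its frame is standard. A model is
\emph{finite} (\emph{countable}) if all sorts denote finite (countable)
sets.

The calculus $\TS$ has only $\neg$ and $=_\sigma$ as primitives. The
other constants abbreviate terms that have the intended value in every
interpretation~\cite{AndrewsBook}. We fix a computable normalization
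operator as required in~\cite{BS10}. A finite set of formulas is
\emph{refutable} if $\TS$ refutes the branch obtained by unfolding the
abbreviations and normalizing. Refutability is semi-decidable. Beyond
this we need only the following facts.

\begin{thm}[{\cite[Sections 5, 9 and 10]{BS10}}]\label{thm:henkin}
A finite set of formulas is refutable if and only if it has no Henkin
model. If all finite subsets of a set of formulas have Henkin models,
then the set has a countable Henkin model.
\end{thm}

\section{Fragments}

Let $\K$ be a set of constants of the forms $=_\sigma$ and
$\forall_\sigma$. A \emph{$\K$-term} is a term whose logical constants
lie in $\K\cup\{\neg,\to\}$. Its free and bound variables may have
arbitrary types. EFO is given by the constants $=_\alpha$ and
$\forall_\alpha$.

An equation between functions is a universal statement about their
arguments. Accordingly, we call a type $\tau$ \emph{quantified in $\K$}
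if $\forall_\tau\in\K$, or if $\tau$ is an argument type of some
$\sigma$ such that $=_\sigma$ is in $\K$. A type is
\emph{propositional} ($\pi$) if it contains no sort. A \emph{tuple type}
is a type $\pi_1\dots\pi_n\beta$ whose argument types are propositional.
Sorts and propositional types are tuple types.

\begin{thm}[Classification]\label{thm:main}
In each of the following three groups the statements are equivalent.
\begin{enumerate}[\em(1)]
\item
 \begin{enumerate}[\em(a)]
 \item Every type quantified in $\K$ is propositional.
 \item Every $\K$-formula with a standard model has a finite standard
 model.
 \item Some algorithm decides for every $\K$-formula whether it has a
 standard model.
 \end{enumerate}
\item
 \begin{enumerate}[\em(a)]
 \item Every type quantified in $\K$ is propositional or a sort.
 \item Every finite set of $\K$-formulas without a standard model is
 refutable.
 \end{enumerate}
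\item
 \begin{enumerate}[\em(a)]
 \item Every type quantified in $\K$ is a tuple type.
 \item Some algorithm halts on a $\K$-formula if and only if the formula
 has no standard model.
 \item A set of $\K$-formulas has a standard model if all its finite
 subsets do.
 \item Every set of $\K$-formulas with a standard model has a countable
 standard model.
 \end{enumerate}
\end{enumerate}
\end{thm}

The proof is completed in Section~\ref{sec:decidability}.
Figure~\ref{fig:classes} shows the four resulting classes.

\begin{figure}[t]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
Quantified types & Standard semantics & Typical constants\\\hline
propositional & decidable & $=_\alpha,\ =_{o\alpha},\ \forall_{oo}$\\
propositional or sorts & $\TS$ is complete &
 $\forall_\alpha,\ =_{\alpha\alpha},\ =_{\alpha\alpha o}$\\
tuple types & $\TS$ with conditionals is complete &
 $\forall_{o\alpha},\ =_{(o\alpha)\alpha}$\\
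others & no complete proof system &
 $\forall_{\alpha o},\ =_{(\alpha\alpha)\alpha}$
\end{tabular}
\caption{The four classes of fragments}\label{fig:classes}
\end{figure}

\section{Standard Completeness}

Let $\I$ be an interpretation into a frame $\Hk$, and let $\D$ be the
standard frame that agrees with $\Hk$ on the base types. Following
Friedman~\cite{Friedman75}, we define relations
${\sim_\sigma}\subseteq\D\sigma\times\Hk\sigma$. At base types $\sim$ is
the identity, and $f\sim_{\sigma\tau}g$ means that $fa\sim_\tau gb$
whenever $a\sim_\sigma b$. We call $\tau$ \emph{full} if
$\Hk\tau=\D\tau$ and $\sim_\tau$ is the identity. Base types are full.

A \emph{conditional} for $\beta$ is an element
$c\in\Hk(o\beta\beta\beta)$ with $c\,1\,a\,b=a$ and $c\,0\,a\,b=b$ for
all $a$ and $b$. The connectives define a conditional for $o$.

\begin{lem}[Fullness]\label{lem:full}
Every tuple type whose target has a conditional is full. In particular,
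every propositional type is full.
\end{lem}

\begin{proof}
By induction on the type. Consider $\pi\tau$, where $\pi$ and $\tau$ are
full by the inductive hypothesis. The set $\D\pi$ is finite, say of size
$m$. Every function from $\D\pi$ to $\D\tau$ is the value of
\[
\lam{x\vec y}c\,(x=u_1)\,(v_1\vec y)\,
 \bigl(c\,(x=u_2)\,(v_2\vec y)\,(\cdots(v_m\vec y)\cdots)\bigr)
\]
for suitable values of the variables $c$, $u_i$ and $v_i$. Hence
$\Hk(\pi\tau)=\D(\pi\tau)$, and $\sim_{\pi\tau}$ is the identity.
\end{proof}

\begin{lem}[Transfer]\label{lem:transfer}
If every type quantified in $\K$ is full, then some interpretation into
$\D$ satisfies the same $\K$-formulas as $\I$.
\end{lem}

\begin{proof}
First we show by induction on types that $\sim$ is a partial function
from $\D\sigma$ onto $\Hk\sigma$. Let $f\sim g$ and $f\sim g'$. Every
argument $b$ has some $a\sim b$, so $fa\sim gb$ and $fa\sim g'b$. Hence
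$g=g'$. Given $g$, let $fa$ be a preimage of $gb$ if $a\sim b$, and
arbitrary if there is no such $b$. Then $f\sim g$.

Choose $\J$ into $\D$ with $\J x\sim\I x$ for all variables. We check
that the two meanings of each constant in $\K\cup\{\neg,\to\}$ are
related. This is clear for $\neg$ and $\to$. If $\tau$ is full, then
$f\sim_{\tau o}g$ means $f=g$, which settles $\forall_\tau$. If all
argument types of $\sigma$ are full, then $f\sim_\sigma g$ means that
$f\vec a=g\vec a$ for all argument tuples $\vec a$. So $\sim_\sigma$ is
injective as well as functional, which settles $=_\sigma$. Induction on
$s$, for all related assignments to the variables, now gives
$\hat\J s\sim\hat\I s$ for every $\K$-term $s$.
\end{proof}

For a set $\Phi$ of formulas let $\Phi^+$ be $\Phi$ together with the
equations
\[
c_\alpha\top=\lam{xy}x\qquad\text{and}\qquad c_\alpha\bot=\lam{xy}y
\]
for every sort $\alpha$ occurring in $\Phi$. Here
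$c_\alpha:o\alpha\alpha\alpha$ is a new variable. If $\Phi$ is infinite,
we first rename its variables to make room for the $c_\alpha$.

\begin{thm}[Standard Completeness]\label{thm:complete}
Let $\Phi$ be a set of $\K$-formulas.
\begin{enumerate}[\em(1)]
\item Suppose every type quantified in $\K$ is propositional or a sort.
A finite $\Phi$ has no standard model if and only if it is refutable.
\item Suppose every type quantified in $\K$ is a tuple type. A finite
$\Phi$ has no standard model if and only if $\Phi^+$ is refutable. If
all finite subsets of $\Phi$ have standard models, then $\Phi$ has a
countable standard model.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that all constants of $\K$ occur in $\Phi$. By
Lemmas~\ref{lem:full} and~\ref{lem:transfer}, a Henkin model of $\Phi$
in case~(1), or of $\Phi^+$ in case~(2), yields a standard model of
$\Phi$ with the same sorts. Conversely, a standard model of a subset of
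$\Phi$ satisfies the added equations once we interpret the $c_\alpha$
as conditionals. All claims follow with Theorem~\ref{thm:henkin}.
\end{proof}

The added equations are unnecessary in the presence of choice. A
\emph{model with choice} interprets each constant
$\varepsilon_\sigma:(\sigma o)\sigma$ as a function that selects an
element from every nonempty predicate in the frame.

\begin{cor}
Suppose every type quantified in $\K$ is a tuple type, and admit
$\varepsilon_\tau$ for all tuple types $\tau$ as further constants. A
set of such formulas that has a Henkin model with choice has a standard
model with choice.
\end{cor}

\begin{proof}
The term
$\lam{pxy}\varepsilon_\alpha(\lam z(p\to z=x)\land(\neg p\to z=y))$
denotes a conditional, so all tuple types are full. In the proof of
Lemma~\ref{lem:transfer}, let $\J\varepsilon_\tau$ be a choice function
on $\D(\tau o)$ extending $\I\varepsilon_\tau$. Then
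$\J\varepsilon_\tau\sim\I\varepsilon_\tau$.
\end{proof}

Thus the cut-free calculus of~\cite{BB11}, which is complete for Henkin
models with choice, is complete for standard models on these formulas.

\section{Limits of Completeness and Decidability}

We now show that the conditions in Theorem~\ref{thm:main} are necessary.
Throughout this section $\tau$ is a type quantified in $\K$. Note that
if a type contains the sort $\alpha$ and all sorts have at least two
elements, then its standard domain is at least as large as $\D\alpha$.

\begin{lem}\label{lem:all}
There are a $\K$-term $\all$ and a $\K$-formula $\delta$ such that
$\all$ denotes $\forall_\tau$ in every standard model of $\delta$. Their
free variables can be chosen new, and $\delta$ has a model in every
standard frame whose sorts have at least two elements.
\end{lem}

\begin{proof}
This is trivial if $\forall_\tau\in\K$. Otherwise $=_\sigma$ is in $\K$,
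where $\sigma=\sigma_1\dots\sigma_n\beta$ and $\tau=\sigma_i$. With
variables $k:o\beta$ and $q:\beta o$, let $\all$ be
$\lam P\bigl((\lam{\vec x}k(Px_i))=_\sigma(\lam{\vec x}k\top)\bigr)$ and
let $\delta$ be $q(k\top)\land\neg q(k\bot)$.
\end{proof}

\begin{prop}\label{prop:undecidable}
If $\tau$ is not propositional, then statements {\em(1b)} and {\em(1c)}
of Theorem~\ref{thm:main} fail.
\end{prop}

\begin{proof}
Translate a relational first-order sentence $\psi$ without equality to
a $\K$-formula $\psi'$, using $\all$ as quantifier and variables of
types $\tau\dots\tau o$ as relation symbols. A standard model of
$\delta\land\psi'$ gives a model of $\psi$ on $\D\tau$. Conversely, we
can make $\D\tau$ as large as we like and pull back a model of $\psi$
along a surjection from $\D\tau$. Satisfiability of such sentences is
undecidable, and some of them have only infinite models~\cite{BGG97}.
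\end{proof}

\begin{prop}\label{prop:second}
If $\tau$ is not a tuple type, then statements {\em(2b)}, {\em(3b)},
{\em(3c)} and {\em(3d)} of Theorem~\ref{thm:main} fail.
\end{prop}

\begin{proof}
Let $\tau=\tau_1\dots\tau_m\beta$, where $\rho=\tau_j$ is not
propositional. For $X:\tau$ and $z:\rho$ we write $z\in X$ for
$p(Xw_1\dots w_{j-1}zw_{j+1}\dots w_m)$, where $p:\beta o$ and the $w_i$
are new variables. Let $\delta'$ be $\delta\land pa\land\neg pb$. In a
standard model of $\delta'$ every subset of $\D\rho$ is the extension of
some $X$.

Fix a variable $g:\tau\rho$. We translate relational sentences of
monadic second-order logic as follows. Relation symbols become variables
of types $\rho\dots\rho o$, and set quantifiers become $\all$. A formula
$\forall z.\chi(z)$ becomes $\all(\lam X\chi(gX))$, and $z=z'$ becomes
$\all(\lam Xz\in X\to z'\in X)$. In a standard model of $\delta'$ the
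translation of $\psi$ says that $\psi$ holds in the structure induced on
the range of $g$. Every structure arises in this way up to isomorphism,
since $\D\rho$ can be made large and $|\D\tau|\ge|\D\rho|$. So a set of
sentences is satisfiable if and only if its translation together with
$\delta'$ has a standard model.

A single monadic second-order sentence characterizes
$(\mathbb N,+,\cdot)$. Hence arithmetical truth reduces to
unsatisfiability, so (3b) fails, and (2b) fails with it. Adding
sentences which say that a nonempty predicate contains none of
$0,1,2,\dots$ shows that (3c) fails.

Finally, there is a $k$ such that $|\D\rho|<\beth_k$ in all countable
standard models. A satisfiable sentence can say that $U_0$ is infinite
and that, for $i<k$, every subset of $U_i$ is the set of
$E$-predecessors of an element of $U_{i+1}$. Its translation together
with $\delta'$ refutes (3d).
\end{proof}

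\begin{prop}\label{prop:incomplete}
If $\tau=\pi_1\dots\pi_n\alpha$ with $n\ge1$, then statement {\em(2b)}
of Theorem~\ref{thm:main} fails.
\end{prop}

\begin{proof}
Choose $\K$-terms $\vec u$ and $\vec v$ of types $\vec\pi$ with
$u_1=\lam{\vec z}\top$ and $v_1=\lam{\vec z}\bot$. For a suitable base
type $\beta$ and a variable $g:\alpha\beta$, some $\K$-formula $s$ says
that $g(f\vec u)=g(f\vec v)$ for all $f:\tau$. If $\forall_\tau\in\K$,
take $\beta=o$ and use a biconditional. Otherwise take $\sigma$, $i$ and
$\beta$ as in Lemma~\ref{lem:all}, and let $s$ be
$(\lam{\vec x}g(x_i\vec u))=_\sigma(\lam{\vec x}g(x_i\vec v))$. The set
$\Phi=\{s,\ q(ga),\ \neg q(gb)\}$ has no standard model, since some
function maps $\vec u$ to $a$ and $\vec v$ to $b$.

It suffices to give a Henkin model of $\Phi$. We define a frame $\Hk$
together with reflexive relations $R_\sigma$ on $\Hk\sigma$. All base
types denote $\{0,1\}$. The relation $R$ is total at $o$ and is the
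identity at sorts. Two functions $f,f':\Hk\sigma\to\Hk\sigma'$ are
related if $a\mathrel Ra'$ implies $fa\mathrel Rf'a'$, and
$\Hk(\sigma\sigma')$ consists of the functions related to themselves. At
types with target $o$ the relation is total and no function is excluded.
So the frame contains all logical constants. Induction on terms shows
that under pointwise related assignments every term has values, and that
these are related. Thus every assignment is an interpretation. Since $R$
is total at each $\pi_i$, all functions in $\Hk\tau$ are constant, so
$s$ holds. We satisfy $\Phi$ with $a=1$, $b=0$ and the identity for $g$
and $q$.
\end{proof}

\section{The Quantifier-Free Fragment}

A term is \emph{quantifier-free} if its logical constants are among
$\neg$, $\to$ and the $=_\alpha$. Our goal in this and the next five
sections is the following theorem.

\begin{thm}[Finite Models]\label{thm:fmp}
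Every quantifier-free formula with a standard model has a finite
standard model.
\end{thm}

\begin{exa}\label{exa:nonterm}
Let $p:(\alpha o)o$ and $r:\alpha\alpha o$, and let $s_1$ be
$\lam xp(rx)$ and $s_2$ be $\lam x\neg p(rx)$. The branch
$\{ps_1,\neg ps_2\}$ has a model with one individual $e$, where $ree=1$
and $pX=Xe$. Yet the calculus $\TSF$ of~\cite{BS10} never reaches a
finite evident branch. The mating and extensionality rules first
introduce a variable $b$ with $p(rb)$ or $\neg p(rb)$. Every such
literal must be mated with one of the initial formulas. The resulting
disequation between $rb$ and $s_1$ or $s_2$ calls for a fresh variable
$c$, and then for $p(rc)$ or $\neg p(rc)$.
\end{exa}

The example shows the difficulty. To distinguish an abstraction from a
simpler one we must evaluate it at a new point, and this creates further
abstractions from which it must be distinguished.

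\subsection{Binder structures}

We first dispose of the types. Let $L_0$ be a finite set of first-order
function symbols containing a constant. \emph{Binder terms} are given by
\[
t::=x\mid f(t_1,\dots,t_n)\mid\cond(t_1,t_2,t_3,t_4)\mid\bind yt
\qquad(f\in L_0).
\]
A \emph{binder formula} is a Boolean combination of equations between
binder terms. A \emph{binder structure} is an $L_0$-algebra $A$ together
with a function $F:(A\to A)\to A$. The value of $\cond(a,b,c,d)$ is $c$
if $a=b$ and $d$ otherwise. The value of $\bind yt$ is $F(X)$, where $X$
maps $b$ to the value of $t$ at $y=b$.

\begin{lem}[Reduction]\label{lem:reduction}
For every quantifier-free formula $s$ there is a binder formula
$\varphi$ such that:
\begin{enumerate}[\em(1)]
\item If $s$ has a standard model, then $\varphi$ is satisfiable.
\item If $\varphi$ is satisfiable in a finite binder structure, then $s$
has a finite standard model.
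\end{enumerate}
\end{lem}

\begin{proof}
We assume $s$ is $\beta$-normal and $\eta$-long. We consider only a
finite set of types that contains the types of the variables of $s$ and
is closed under taking argument types. Let $L_0$ contain constants $0$
and $1$ and, for each of these types
$\sigma=\sigma_1\dots\sigma_n\beta$, a symbol $\ap_\sigma$ of arity
$n+1$ and unary symbols $\tg_\sigma,\pr_1,\dots,\pr_n$. Put
$\nu_\alpha(t)=t$ and $\nu_o(t)=\cond(t,1,1,0)$. We translate long
normal terms as follows, where $y$ is new.
\begin{align*}
(xs_1\dots s_n)^*&=\nu_\beta(\ap_\sigma(x,s_1^*,\dots,s_n^*))
 &&\text{if }x:\sigma\\
(\lam{x_1\dots x_n}t)^*&=\bind y\tg_\sigma(t^*[x_i:=\pr_i(y)]_{i\le n})
 &&\text{at type $\sigma$, if $n\ge1$}\\
(\neg t)^*&=\cond(t^*,1,0,1)\\
(t\to u)^*&=\cond(t^*,1,u^*,1)\\
(t=u)^*&=\cond(t^*,u^*,1,0)
\end{align*}
Let $\varphi$ be $s^*=1\land0\ne1$.

(1) Given a standard model with frame $\D$, let $A$ be an infinite set
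containing $0$, $1$ and all $\D\sigma$ as subsets, and fix retractions
$\rho_\sigma:A\to\D\sigma$. Choose the $\pr_i$ such that
$(\pr_1,\dots,\pr_n)$ maps $A$ onto $A^n$, and the $\tg_\sigma$
injective with pairwise disjoint ranges. Put
$\ap_\sigma(a,a_1,\dots,a_n)=(\rho a)(\rho a_1)\dots(\rho a_n)$. For
$n\ge1$ and $g\in\D\sigma$ the function
\[
b\mapsto\tg_\sigma\bigl(g(\rho(\pr_1b))\dots(\rho(\pr_nb))\bigr)
\]
determines $\sigma$ and $g$. Let $F$ map it to $g$. By induction on $t$,
the value of $t^*$ under an assignment $\eta$ is the value of $t$ under
$\rho\circ\eta$. Hence $\varphi$ is satisfiable.

(2) Let $(A,F)$ be finite with $0\ne1$. Let $\D$ be the standard frame
with $\D\alpha=A$ for all sorts, and regard $\D o$ as a subset of $A$.
As in normalization by evaluation~\cite{BerS91}, we define
$\up:A\to\D\sigma$ and $\dn:\D\sigma\to A$ by induction on $\sigma$:
\begin{align*}
(\up a)g_1\dots g_n&=\nu_\beta(\ap_\sigma(a,\dn g_1,\dots,\dn g_n)),\\
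\dn g&=F\bigl(b\mapsto
 \tg_\sigma(g(\up\pr_1b)\dots(\up\pr_nb))\bigr)\quad\text{if }n\ge1,
\end{align*}
and $\dn g=g$ at base types. By induction on $t$, if $t$ has the value
$g$ under $\up\circ\eta$, then $t^*$ has the value $\dn g$ under $\eta$.
The cases of a variable head and of an abstraction are exactly the two
displayed equations. Hence $s$ has a model in $\D$.
\end{proof}

It remains to show that satisfiable binder formulas have finite models.
We will give canonical names to the functions to which $F$ is applied,
and treat the values of $F$ as values of new first-order operations.
These operations may have symmetries. For instance,
$\bind y\cond(y,a,1,\cond(y,b,1,0))$ is symmetric in $a$ and $b$.

\section{Generic Algebras}

A \emph{signature} $L$ is a countable set of function symbols containing
a constant, where each symbol $f$ comes with a group $G_f$ of
permutations of its argument places. A \emph{cell} over a set $A$
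consists of a symbol $f$ and an orbit $\vec aG_f$ of argument tuples
from $A$. The components of $\vec a$ are its \emph{entries}. A
\emph{table} on $A$ assigns values in $A$ to some of the cells over $A$.
An \emph{algebra} is a table that assigns a value to every cell. So
algebras are the first-order structures in which each $f$ is invariant
under $G_f$, and every table on a nonempty set can be completed to an
algebra. We write $\gen B$ for the subalgebra generated by $B$.

From now on a \emph{term} is built from variables, symbols of $L$ and
$\cond$, and formulas are first-order formulas. With $\cond$ we can
define terms by cases on quantifier-free formulas. We write $|t|$ for
the number of occurrences of symbols of $L$ in $t$, and $t[\vec a]$ for
the function $b\mapsto t(\vec a,b)$. The \emph{trace} of $t(\vec a)$ is
the set of the at most $|t|$ cells consulted when all subterms are
evaluated. Traces of quantifier-free formulas are defined likewise. A
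term or quantifier-free formula \emph{evaluates} in a table if all cells
consulted have values.

A \emph{diagram} is a table on a finite set with finitely many values.
An \emph{embedding} of a table is an injection that preserves the values
of cells. A subset $V_0$ of a diagram $V$ is \emph{closed} if it
contains the value of every cell over $V_0$ that has one. An algebra $A$
is \emph{generic} if, for every closed subset $V_0$ of a diagram $V$,
every embedding of $V_0$ into $A$ extends to $V$. By adding isolated
points to $V_0$, we can then make the image of $V\setminus V_0$ avoid
any given finite set. Genericity is expressed by first-order axioms and
passes to reducts.

For trivial groups the next lemma is due to
Winkler~\cite{Winkler75}; see also~\cite{Jerabek20,KR18}.

\begin{lem}[Quantifier Elimination]\label{lem:qe}
Every algebra is a subalgebra of a generic algebra. Every formula is
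equivalent in generic algebras to a quantifier-free formula.
\end{lem}

\begin{proof}
Given an embedding of a closed $V_0\subseteq V$ into $A$, add the points
of $V\setminus V_0$ to $A$. Each remaining cell of $V$ has a new entry,
so it can be given its value without conflict. Complete the table to an
algebra. Iterating this step and taking unions yields a generic algebra.

Let $\theta$ be quantifier-free. Listing the possible traces, we write
$\exists\vec y\,\theta(\vec x,\vec y)$ as a finite disjunction of
statements ``some embedding of the diagram $V$ maps $\vec v$ to
$\vec x$''. In a generic algebra we may replace $V$ by the least closed
set containing $\vec v$. Every point of this set is the value of a term
in $\vec v$, so the statement becomes quantifier-free.
\end{proof}

A \emph{universal domain} is a generic algebra that is
$\aleph_1$-saturated and strongly $\aleph_1$-homogeneous. Every generic
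algebra has one as an elementary
extension~\cite[Chapter~10]{Hodges93}.

\begin{lem}\label{lem:domain}
Let $A$ be a countable subalgebra of a universal domain $U$.
\begin{enumerate}[\em(1)]
\item Every countable algebra $B\supseteq A$ embeds into $U$ over $A$.
\item Every element outside $A$ has an infinite orbit under the
automorphisms of $U$ that fix $A$ pointwise.
\end{enumerate}
\end{lem}

\begin{proof}
For every diagram $V$ contained in $B$ the set $V\cap A$ is closed.
Genericity and saturation give (1), even with the image of
$B\setminus A$ avoiding a given finite set. For (2) apply this to
$B=\gen{A,b}$. The embeddings extend to automorphisms by
Lemma~\ref{lem:qe} and homogeneity.
\end{proof}

\section{Shapes}

We show that a function given by a term has parameters that are
determined by the function up to a permutation. This is a form of weak
elimination of imaginaries, which was proved for trivial groups by
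Kruckman and Ramsey~\cite{KR18} and by Je\v{r}\'abek~\cite{Jerabek20}.
Our proof follows the usual route through an amalgamation of three
algebras. It uses Neumann's lemma~\cite{Neumann76}: if all orbits of a
group action are infinite, then every finite set can be moved off every
finite set.

\begin{lem}[Canonical Parameters]\label{lem:canonical}
Let $X=t[\vec a]$ in a universal domain $U$, and let $H$ be the group of
automorphisms that commute with $X$. Then $X=t'[\vec c]$ for a term $t'$
and a tuple $\vec c$ of distinct elements that are permuted by $H$.
\end{lem}

\begin{proof}
Let $C$ be the set of elements with finite $H$-orbit. It is an
$H$-invariant subalgebra. If $X=t[\vec a']$, then all automorphisms
fixing $\vec a'$ lie in $H$. So $C\subseteq\gen{\vec a'}$ by
Lemma~\ref{lem:domain}\,(2), and $C$ is countable.

\medskip\noindent\emph{Step 1. For every countable $D\supseteq C$ there
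is $\vec a'$ with $t[\vec a']=X$ and $\gen{\vec a'}\cap D=C$.}
Consider the following conditions on $\vec x$: it has the type of
$\vec a$, it satisfies $t[\vec x]=t[\vec a]$, and $s(\vec x)\ne e$ for
all $e\in D\setminus C$ and all terms $s$ with $s(\vec a)\notin C$. By
Neumann's lemma for $U\setminus C$, any finitely many of them hold for
some $h\vec a$ with $h\in H$. By saturation they have a common solution
$\vec a'$. An automorphism mapping $\vec a$ to $\vec a'$ lies in $H$ and
so preserves $C$. Hence $\vec a'$ is as required.

\medskip\noindent\emph{Step 2. Every automorphism $g$ that fixes $C$
pointwise commutes with $X$.}
Let $b\in U$ and $B=\gen{C,b,Xb}$. By Step~1 we have
$X=t[\vec a_1]=t[\vec a_2]$, where the algebras $A_i=\gen{\vec a_i}$
satisfy $A_1\cap B=C$ and $A_2\cap(A_1\cup gB)=C$. Take disjoint copies
of
\[
K_0=\gen{A_1,A_2},\qquad K_1=\gen{A_1,B},\qquad K_2=\gen{A_2,gB}.
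\]
Glue $K_0$ to $K_i$ along $A_i$ for $i=1,2$, and glue $K_1$ to $K_2$
along $g:B\to gB$. Within each copy the two glued parts meet in $C$,
where all gluing maps are the identity. So each copy injects into the
result, and any two copies meet in a subalgebra on which their
operations agree. Their union is therefore a table. Complete it and
embed it into $U$ over $K_0$ by Lemma~\ref{lem:domain}\,(1). We obtain
embeddings $e_i:K_i\to U$ that fix $A_i$ pointwise and satisfy
$e_1=e_2g$ on $B$. Then
\[
e_2(gXb)=e_1(t(\vec a_1,b))=X(e_1b)=X(e_2gb)
=e_2(t(\vec a_2,gb))=e_2(Xgb).
\]
Since $e_2$ is injective, $gXb=Xgb$.

\medskip\noindent\emph{Step 3.}
By Step~2 and Lemma~\ref{lem:domain}\,(2) we have $Xb\in\gen{C,b}$ for
all $b$. So $U$ is covered by the countably many sets
$\{b\mid Xb=s(b)\}$, where $s$ is a term with parameters in $C$. By
saturation finitely many of them suffice. Each is definable and, by
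Step~2, invariant under the automorphisms fixing $C$ pointwise. Hence it
is definable over $C$, and by Lemma~\ref{lem:qe} without quantifiers. A
definition by cases gives a term for $X$ with parameters in $C$. Let
$\vec c$ list the union of the $H$-orbits of these parameters.
\end{proof}

A \emph{shape} is a triple $(t,\gamma,G)$ consisting of a term
$t(\vec x,y)$, a quantifier-free \emph{guard} $\gamma(\vec x)$, and a
group $G$ of permutations of the places of $\vec x$. We require that in
every generic algebra, whenever $\gamma(\vec c)$ holds,
\[
\vec c\,'\in\vec cG\quad\text{if and only if}\quad
\gamma(\vec c\,')\text{ and }t[\vec c\,']=t[\vec c].
\]
The functions $t[\vec c]$ with $\gamma(\vec c)$ are the \emph{instances}
of the shape.

\begin{lem}[Shapes]\label{lem:shapes}
In a generic algebra every function $t[\vec a]$ is an instance of a
shape.
\end{lem}

\begin{proof}
Being an instance of a given shape is a first-order property of
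$\vec a$, so we may work in a universal domain $U$. Take $H$, $t'$ and
$\vec c$ from Lemma~\ref{lem:canonical}. Let $G$ be the group of
permutations of places induced by $H$, and let $p$ be the
quantifier-free type of $\vec c$. All tuples in $\vec cG$ realize $p$.

Every realization of $p$ in $U$ has the form $h\vec c$ for an
automorphism $h$. We have $t'[h\vec c]=t'[\vec c]$ if and only if
$h\in H$. It follows that, for realizations $\vec c_1,\vec c_2$ of $p$,
\[
t'[\vec c_1]=t'[\vec c_2]\quad\text{if and only if}\quad
\vec c_2\in\vec c_1G.
\]
This holds first for $\vec c_1=\vec c$, and then throughout $U$ by
homogeneity. It holds in every generic algebra, because one that
realizes $p$ is elementarily equivalent to $U$ by Lemma~\ref{lem:qe},
and $U$ realizes all its types. By compactness some formula of $p$
already implies the equivalence. The conjunction of its $G$-translates
lies in $p$ and is the required guard.
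\end{proof}

\section{Switches}

Let $L'\subseteq L$ be signatures. We call the symbols of
$L\setminus L'$ and their cells \emph{new}. We show that a function
either can be written without new symbols, or depends on new cells in
many independent ways.

Let $t(\vec x,y)$ be an $L$-term and $\vec c$ a tuple in an $L$-algebra
$A$. Let $N(t,\vec c)$ be the finite set of values of the $\cond$-free
terms of depth at most $2|t|$ built from $\vec c$ and the symbols of
$t$. A cell is \emph{near} if all its entries are in $N(t,\vec c)$. If
$\mu$ assigns values to some cells, then $A_\mu$ denotes $A$ with these
cells overwritten.

A \emph{switch} for $(t,\vec c)$ is a pair $(b,\mu)$ such that
$t(\vec c,b)$ has different values in $A$ and $A_\mu$, and the domain of
$\mu$ consists of new cells that are not near and belong to the trace of
$t(\vec c,b)$ in $A_\mu$. The traces of $t(\vec c,b)$ in $A$ and $A_\mu$
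are the \emph{two traces} of the switch. Since $\mu$ concerns at most
$|t|$ cells, the existence of a switch is a first-order property of
$\vec c$.

\begin{lem}[Switches]\label{lem:switch}
Let $A$ be generic.
\begin{enumerate}[\em(1)]
\item If $(t,\vec c)$ has no switch, then $t[\vec c]=t'[\vec c\,']$ for
an $L'$-term $t'$ and a tuple $\vec c\,'$ in $A$.
\item If $(t,\vec c)$ has a switch and $E\subseteq A$ is finite, then it
has a switch such that every cell in the two traces is near or has an
entry outside $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A'$ arise from $A$ by giving one fixed value to all new cells
that are not near. In $A'$ each new symbol of $t$ is given by a finite
case distinction with parameters. So $t[\vec c]$, computed in $A'$, is
given by an $L'$-term with parameters. If it differed at some $b$ from
the function computed in $A$, then restricting the changes to the trace
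of $t(\vec c,b)$ in $A'$ would yield a switch.

(2) Let $(b,\mu)$ be a switch. Let $V$ be the diagram formed by the
cells of its two traces, with their values in $A$. Its points are the
entries and values of these cells, $\vec c$, $b$, and the values of
$\mu$. Let $V_0$ be the least closed set containing $\vec c$. Since $V$
has at most $2|t|$ cells, $V_0\subseteq N(t,\vec c)$. Extend the
identity on $V_0$ to an embedding $e$ of $V$ that maps $V\setminus V_0$
outside $E\cup N(t,\vec c)$.

Being injective, $e$ carries the two evaluations to the evaluations for
$(eb,e\mu)$, and the results remain different. Cells over $V_0$ are
fixed and near. All other cells of $V$, among them those in the domain
of $\mu$, acquire an entry outside $E\cup N(t,\vec c)$. So $(eb,e\mu)$
is the required switch.
\end{proof}

\section{Elimination of the Binder}

We define signatures $L_0\subseteq L_1\subseteq\cdots$, where $L_0$ is
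the given signature with trivial groups. The symbols of $L_0$ have
\emph{level} $0$, and those of $L_k\setminus L_{k-1}$ have level $k$. A
cell has the level of its symbol.

Let $k\ge1$, and enumerate the shapes over $L_{k-1}$ as
$(t_i,\gamma_i,G_i)$. By induction on $i$ we choose a quantifier-free
formula $\gamma_i'$ such that, in generic $L_{k-1}$-algebras,
$\gamma_i'(\vec c)$ is equivalent to the conjunction of the following
conditions.
\begin{enumerate}[(i)]
\item $\gamma_i(\vec c)$ holds.
\item $t_i[\vec c]$ is not an instance of $(t_j,\gamma_j',G_j)$ for any
$j<i$.
\item If $k\ge2$, then $(t_i,\vec cg)$ has a switch for every
$g\in G_i$, where the new symbols are those of level $k-1$.
\end{enumerate}
This is possible by Lemma~\ref{lem:qe}. The conjunction is invariant
under $G_i$, so $(t_i,\gamma_i',G_i)$ is a shape. For each $i$ we add to
$L_{k-1}$ a symbol $f$ with $t_f=t_i$, $\gamma_f=\gamma_i'$ and
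$G_f=G_i$. This defines $L_k$. Let $L$ be the union of all $L_k$.

A cell $(f,\vec cG_f)$ of positive level is \emph{active} if
$\gamma_f(\vec c)$ holds, and then its \emph{function} is $t_f[\vec c]$.
Both notions involve only operations of lower level. They are
independent of the representative $\vec c$ in every algebra, since this
is a universal statement that holds in generic algebras.

\begin{lem}\label{lem:levels}
Let $k\ge1$. The following hold in every generic $L_{k-1}$-algebra.
\begin{enumerate}[\em(1)]
\item Different active cells of level $k$ have different functions.
\item If $k\ge2$ and $(f,\vec cG_f)$ is active of level $k$, then
$(t_f,\vec c)$ has a switch.
\item For every $L_{k-1}$-term $t$, every $t[\vec a]$ is the function of
an active cell of level at most $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (1) follows from (ii) and the definition of shapes, and (2) from
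(iii). We show (3) by induction on $k$. By Lemma~\ref{lem:shapes},
$t[\vec a]=t_i[\vec c]$ with $\gamma_i(\vec c)$. If $\gamma'_i(\vec c)$
holds or (ii) fails, we have an active cell of level $k$. If (iii)
fails, the function is given by an $L_{k-2}$-term by
Lemma~\ref{lem:switch}\,(1). Then the inductive hypothesis applies to
the reduct.
\end{proof}

An $L$-algebra $A$ is \emph{coherent} with $F:(A\to A)\to A$ if the
value of every active cell is $F$ applied to its function. Every binder
structure has a coherent expansion. We define it level by level, and may
choose the values of inactive cells of positive level at will.

\begin{lem}[Elimination]\label{lem:elim}
For every binder term $u$ there is an $L$-term $u^\sharp$ that has the
same value as $u$ whenever $A$ is coherent with $F$.
\end{lem}

\begin{proof}
By induction on $u$. It suffices to treat $\bind yt(\vec x,y)$, where
$t$ is an $L_{k-1}$-term for some $k$.

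Let $\vec a$ be a tuple in a universal domain for $L_{k-1}$. By
Lemma~\ref{lem:levels}\,(3) we have $t[\vec a]=t_f[\vec c]$ and
$\gamma_f(\vec c)$ for some $f\in L_k$. An automorphism fixing $\vec a$
preserves this function and the guard, so it maps $\vec c$ into the
finite set $\vec cG_f$. By Lemma~\ref{lem:domain}\,(2),
$\vec c=\vec s(\vec a)$ for some $L_{k-1}$-terms $\vec s$. Hence
$\vec a$ satisfies
\begin{equation}\label{eq:case}
\gamma_f(\vec s(\vec x))\ \land\
\forall y.\ t(\vec x,y)=t_f(\vec s(\vec x),y).
\end{equation}
By compactness, finitely many formulas of this form, given by
$(f_1,\vec s_1),\dots,(f_m,\vec s_m)$, cover all tuples in all generic
algebras. Let $\theta_1,\dots,\theta_m$ be their quantifier-free
equivalents. Every algebra is a subalgebra of a generic one, and
\eqref{eq:case} is universal. So in every algebra the $\theta_j$ cover
all tuples, and $\theta_j$ implies the $j$th formula~\eqref{eq:case}.
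Let $u^\sharp$ be the term that returns $f_j(\vec s_j(\vec x))$ for the
first $j$ such that $\theta_j(\vec x)$ holds. By coherence its value at
$\vec a$ is $F(t[\vec a])$.
\end{proof}

For a binder formula $\varphi$ we obtain a quantifier-free $L$-formula
$\varphi^\sharp$ by translating all its terms.

\section{Finite Model Construction}

For every cell $z=(f,\vec cG_f)$ of positive level that we encounter, we
fix a representative $\vec c$. We write $\gamma_z$ for
$\gamma_f(\vec c)$, $t_z(b)$ for $t_f(\vec c,b)$, and $N_z$ for
$N(t_f,\vec c)$. A \emph{certificate} for a binder formula $\varphi$ is
a diagram $V$ with a tuple $\vec a$ that satisfies the following
conditions. Here the \emph{cells of $V$} are those that have a value.
\begin{description}
\item[C1] $\varphi^\sharp(\vec a)$ evaluates to true in $V$.
\item[C2] For every cell $z$ of $V$ of positive level, $\gamma_z$
evaluates in $V$. Let $Z$ be the set of those for which it is true.
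\item[C3] For all different $z,z'\in Z$ there is $b\in V$ such that
$t_z(b)$ and $t_{z'}(b)$ evaluate in $V$ to different values.
\end{description}

\begin{lem}[Model Existence]\label{lem:model}
A binder formula with a certificate is satisfiable in a finite binder
structure.
\end{lem}

\begin{proof}
We take the points of $V$ as carrier and complete the operations of
level $0$ arbitrarily. A function $X:V\to V$ \emph{matches} $z\in Z$ if
$Xb=t_z(b)$ whenever $t_z(b)$ evaluates in $V$. By C3 a function matches
at most one cell. Let $F(X)$ be the value of this cell in $V$, and let
$F(X)$ be arbitrary if there is none. Take a coherent expansion $A$ in
which the inactive cells of $V$ keep their values.

We show by induction on the level that every cell $z$ of $V$ keeps its
value in $A$. This is clear at level $0$ and for inactive cells. Let $z$
be active in $A$. The formula $\gamma_z$ and the terms $t_z(b)$ involve
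only lower levels. By the inductive hypothesis and C2, we have $z\in Z$
and the function of $z$ in $A$ matches $z$. By coherence $z$ keeps its
value. Hence $\varphi^\sharp(\vec a)$ holds in $A$ by C1, and
$\varphi(\vec a)$ holds by Lemma~\ref{lem:elim}.
\end{proof}

It remains to find a certificate. Cells of the same level can be
separated by witnesses, since these create only cells of lower level.
Doing the same for cells of different levels could go on forever. We
give each cell $n$ independent switches instead. They offer $2^n$
possible behaviours at the cost of polynomially many further cells.

\begin{lem}[Certificates]\label{lem:certificate}
Every satisfiable binder formula has a certificate.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:elim} and~\ref{lem:qe}, $\varphi^\sharp(\vec a)$
holds in some generic $L$-algebra $A$. Its reducts are generic too. Only
finitely many symbols can be reached from those of $\varphi^\sharp$ by
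passing from $f$ to the symbols of $t_f$ and $\gamma_f$. Let $d$ bound
their levels, and let $r$ bound the sizes of their terms and guards. Let
$n$ be a number to be chosen below.

\medskip\noindent\emph{Construction.}
We build a finite set $S$ of cells and a finite set $W$ of points.
Initially $S$ is the trace of $\varphi^\sharp(\vec a)$ and $W$ is empty.
We go through the stages $k=d,\dots,1$. At stage $k$, let $Z_k$ be the
set of cells of level $k$ in $S$ that are active in $A$, and do the
following.
\begin{enumerate}[(a)]
\item For each cell $z\in S$ of level $k$, add the trace of $\gamma_z$
to $S$.
\item For all different $z,z'\in Z_k$, add to $W$ a point $b$ with
$t_z(b)\ne t_{z'}(b)$, using Lemma~\ref{lem:levels}\,(1). Then add to
$S$ the traces of $t_z(b)$ for all $z\in Z_k$ and all $b\in W$.
\item If $k\ge2$, choose $n$ switches for each $z\in Z_k$, one after the
other, using Lemmas~\ref{lem:levels}\,(2) and~\ref{lem:switch}\,(2).
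Each time let $E$ consist of the entries of the cells currently in $S$
and the elements of all $N_{z'}$ with $z'\in Z_k$. After choosing a
switch $(b,\mu)$, add $b$ to $W$ and its two traces to $S$.
\end{enumerate}
All cells added at stage $k$ have level below $k$. Hence the cells of
level $k$ in $S$ are final when stage $k$ begins.

\medskip\noindent\emph{Size.}
Suppose $|S|+|W|\le m$ at the start of a stage. The stage adds at most
$m^2+nm$ points and at most $rm+rm(m+m^2)+2rnm$ cells. As $d$ and $r$ do
not depend on $n$, the final size of $S$ is bounded by a polynomial in
$n$. We choose $n$ such that $|S|<2^n$.

\medskip\noindent\emph{Independence.}
Let $(b,\mu)$ be a switch chosen at stage $k$. We claim that a cell $w$
in the domain of $\mu$ occurs in no trace of the construction other than
the two traces of this switch. Since $w$ is not near, it has an entry
outside the set $E$ used for this switch. So it occurs in no earlier
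trace. Now consider a cell in a trace of a later switch of the same
stage. Either all its entries lie in some $N_{z'}\subseteq E$, or it has
an entry outside the later set $E$, which contains all entries of $w$.
In both cases it differs from $w$. Finally, $w$ has level $k-1$, and the
traces of later stages have lower levels. This proves the claim.

In particular the domains of the switches are disjoint. A
\emph{setting} turns each switch on or off. It determines an algebra
$A'$, obtained from $A$ by overwriting cells according to the switches
that are on. By the claim, $\varphi^\sharp(\vec a)$ and everything
evaluated in steps (a) and (b) have the same traces and values in $A'$
as in $A$. Moreover, if $(b,\mu)$ is a switch for $z$, then $t_z(b)$ is
evaluated in $A'$ as in $A_\mu$ if this switch is on, and as in $A$ if
it is off.

\medskip\noindent\emph{Counting.}
Let $z\in Z_k$ with $k\ge2$, and let $b_1,\dots,b_n$ be the points of
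its switches. The $2^n$ settings of these switches yield $2^n$ different
tuples
\[
(t_z(b_1),\dots,t_z(b_n)),
\]
regardless of the other switches. Let $z'\in Z_j$ with $j<k$. The points
$b_i$ belong to $W$ at stage $j$. So the tuple
$(t_{z'}(b_1),\dots,t_{z'}(b_n))$ is evaluated in step (b) of that stage
and does not depend on the setting. There are at most $|S|<2^n$ such
cells $z'$. Hence we can set the switches of $z$ so that its tuple
differs from the tuples of all of them. We do this for every $z$.

Let $A'$ be the resulting algebra. Let $V$ be the diagram formed by the
cells of $S$ with their values in $A'$. Its points are the entries and
values of these cells, $\vec a$, and the elements of $W$. Then C1 holds,
and C2 holds by step (a) with $Z=Z_1\cup\dots\cup Z_d$. Condition C3
holds by step (b) for cells of the same level, and by the choice of the
setting for cells of different levels.
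\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fmp}]
Follows from Lemmas~\ref{lem:reduction}, \ref{lem:certificate}
and~\ref{lem:model}.
\end{proof}

\section{Decidable Fragments}\label{sec:decidability}

We return to the terms and formulas of STT.

\begin{lem}\label{lem:propositional}
If every type quantified in $\K$ is propositional, then every
$\K$-formula has the same standard models as some quantifier-free
formula.
\end{lem}

\begin{proof}
A propositional type $\pi$ denotes the same finite set in all standard
frames. As in~\cite{Henkin63}, induction on $\pi$ shows that its
identity predicate and each of its elements are denoted by
quantifier-free terms. Indeed, two functions of type $\pi_1\dots\pi_no$
are equal if they agree on each of finitely many argument tuples, and
each such function is a finite disjunction of descriptions of tuples. So
$\forall_\pi$ is expressed by a finite conjunction. If $=_\sigma$ is in
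$\K$, then $\sigma$ is a tuple type, and $=_\sigma$ is expressed by a
finite conjunction of biconditionals or of equations at a sort.
\end{proof}

\begin{thm}[Decidability]\label{thm:decidable}
Suppose every type quantified in $\K$ is propositional. Then every
$\K$-formula with a standard model has a finite one, and it is decidable
whether a $\K$-formula has a standard model.
\end{thm}

\begin{proof}
The first claim follows from Lemma~\ref{lem:propositional} and
Theorem~\ref{thm:fmp}. Given a formula, we search in parallel for a
refutation and for a finite standard model. Only finitely many sorts and
variables matter, and evaluation in a finite standard frame is
computable. By the first claim and Theorem~\ref{thm:complete}\,(1),
exactly one of the searches succeeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Group (1) follows from Theorem~\ref{thm:decidable} and
Proposition~\ref{prop:undecidable}. Group (2) follows from
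Theorem~\ref{thm:complete}\,(1) and Propositions~\ref{prop:second}
and~\ref{prop:incomplete}. Group (3) follows from
Theorem~\ref{thm:complete}\,(2) and Proposition~\ref{prop:second}.
\end{proof}

The quantifier-free fragment contains the basic fragment
of~\cite{BSBasic}. It also contains the pure disequations
of~\cite{BS10}, once both sides are applied to new variables. Hence its
decision problem is not elementary, by the theorems of
Friedman~\cite{Friedman75} and Statman~\cite{Statman79}. The
Bernays-Sch\"onfinkel-Ramsey and lambda-free fragments of~\cite{BS10}
allow restricted uses of $\forall_\alpha$ and are not subsumed.

\section{Conclusion}

The behaviour of a fragment of STT under the standard semantics is
determined by the types over which its constants quantify. Propositional
types give decidability, sorts preserve the completeness of $\TS$, tuple
types preserve compactness and the existence of a complete calculus, and
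every other type yields second-order logic. In particular, lambda
abstraction and higher-order variables can be added to quantifier-free
first-order logic with equality without losing decidability or finite
models.

Two questions remain. Our proof uses compactness and gives no explicit
bound on the size of the finite model. The lower bound above comes from
$\beta$-reduction, and we do not know whether the problem is elementary
for $\beta$-normal formulas. The proof also uses that the first-order
symbols are uninterpreted. We leave open whether decidability persists
when symbols of a decidable theory, such as linear arithmetic, may occur
below abstractions.

\end{document}
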